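\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}

\newcommand{\DC}{\mathrm{DC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\lcp}{\mathrm{lcp}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textsc{The One-Tick Conjecture for Sequences of Large Deterministic Complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} We prove the asymptotic form of the conjecture of Vieira and Budroni (2022) that, among sequences of a given deterministic complexity, the one-tick sequence is the easiest to print for a classical machine with too few states. We show that a machine with $d$ states prints a sequence of deterministic complexity $D > 16d$ with probability at most $d/(e(D-16d))$. The constant $1/e$ is optimal. Hence the conjectured inequality holds up to a factor $1 + O(d/D)$, uniformly in the number of states, the alphabet, and the length of the sequence. We also determine, to first order as the required probability of success tends to zero, the largest fraction of memory that randomization can save. We do not prove the conjecture in its exact form.
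\bigskip

\noindent \textbf{Keywords: } Probabilistic automata, temporal correlations, memory, absent-mindedness.
\end{abstract}

\section{Introduction}

A machine with finitely many states can print a prescribed sequence in two ways. It may have enough states to keep track of its position, in which case it succeeds with certainty. The least number of states that suffices for this is the \emph{deterministic complexity} of the sequence. Or it may have fewer states and randomize, in which case it sometimes fails. How large the probability of success can then be is a basic question about the value of memory. It arises in the study of temporal correlations, where upper bounds for classical machines are the benchmark against which quantum systems of the same dimension are measured (Budroni, Fagundes, and Kleinmann, 2019).

One sequence has received particular attention. The \emph{one-tick sequence} $0 \cdots 0 1$ describes a clock that ticks for the first time at a prescribed moment. Budroni, Vitagliano, and Woods (2021) constructed machines for it out of cycles of states. Vieira and Budroni (2022) improved these constructions to what they call enhanced multicyclic models. They then optimized numerically over all binary sequences of length at most ten and were led to the following statement, their Conjecture~1, to which we refer as the \emph{one-tick conjecture}: If $d < D$, no machine with $d$ states prints a sequence of deterministic complexity $D$ with higher probability than the best enhanced multicyclic model with $d$ states prints the one-tick sequence of length $D$.

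The rigorous upper bounds that we know from the literature concern particular sequences. Weilenmann, Budroni, and Navascu\'{e}s (2024) compute bounds for one-tick sequences when the number of states and the length are small. Norris, Peres, and Zhai (2017) show that a Markov chain with $n$ states first hits a given state at a given time $t > n$ with probability at most $n/t$. This gives the right order of magnitude for the one-tick sequence. A similar count yields the bound $d/D$ for every sequence (Remark~\ref{count} below). Yet, when $D$ is large relative to $d$, this bound exceeds the probability achieved by a cycle of $d$ states by a factor of about $e$. We show that this factor can be removed for all sequences.

The difficulty lies in the passage from the one-tick sequence to arbitrary sequences. For the one-tick sequence, the machine waits for a single event, and this event is visible as soon as it occurs. In general, a random decision may show in the output only much later. A second random decision may undo the first. Moreover, the same state may be used at positions of the sequence that have nothing in common. Our proof deals with these possibilities one state at a time. The words printed between consecutive visits to a state are independent and identically distributed. If two such words often fail to commute, then the machine cannot follow any fixed sequence for many visits. If they usually commute, then most of them are powers of a single word, and the first exception plays the role of the tick.

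Our results are as follows. Theorem~\ref{main} gives the bound $d/(e(D - 16d))$ for every sequence of deterministic complexity $D > 16d$. A single cycle achieves more than $d/(e(D+d))$ on the one-tick sequence. Thus the one-tick conjecture holds up to the factor $(D+d)/(D-16d)$, and the best probability over all sequences is asymptotic to $d/(eD)$. It follows that a machine that is to succeed with a small probability $\alpha$ needs a fraction $e\alpha - O(\alpha^2)$ of the states of a deterministic machine, and that this is optimal. We also show that every sequence printed with probability of order $d/D$ resembles the one-tick sequence. These results fall short of the exact inequality in the conjecture, and Theorem~\ref{main} is silent when $D \leq 16d$.

Section~\ref{model} introduces machines and deterministic complexity. Section~\ref{excursions} develops the decomposition at a state. The theorem and its consequences are in Section~\ref{results}. In Section~\ref{discussion} we relate them to Kuhn's Theorem and describe what remains open.

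\section{Machines and Sequences\label{model}}

Fix a finite alphabet $A$ containing $0$ and $1$. A \emph{machine} consists of a set $S$ of $d$ states, an initial distribution on $S$, and for each $s \in S$ a probability distribution on $A \times S$. At time $t = 0, 1, \ldots$ the machine is in state $X_t$. It draws a pair $(Y_{t+1}, X_{t+1})$ from the distribution attached to $X_t$, prints the letter $Y_{t+1}$, and moves to $X_{t+1}$.\footnote{For $A = \{0,1\}$ this is the classical model of Vieira and Budroni (2022). The transition rule does not depend on time.} We say that the machine \emph{prints} the sequence $a = a_1 \cdots a_L$ if its output $Y_1 Y_2 \cdots$ begins with $a$. We denote the probability of this event by $p(a)$.

The \emph{deterministic complexity} $\DC(a)$ of a nonempty sequence is the least number of states of a machine with $p(a) = 1$. The empty sequence has complexity $0$. For $0 \leq i \leq j \leq L$ we write $a[i,j] = a_{i+1} \cdots a_j$. The following characterization restates the description by tails and cycles in Vieira and Budroni (2022); see also Spee, Budroni, and G\"{u}hne (2020).

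\begin{lem}\label{suffixes} Let $a$ be a sequence of length $L \geq 1$. Then $\DC(a)$ is the least $j \leq L$ such that $a[j,L]$ is a prefix of $a[i,L]$ for some $i < j$.
\end{lem}

\noindent \textsc{Proof. } The value $j = L$ has the stated property, so a least such $j$ exists. Take a corresponding $i$. Consider states $0, \ldots, j-1$, starting at $0$, where state $t$ prints $a_{t+1}$ and moves to $t+1$, except that $j-1$ moves to $i$. Since $a[i,L]$ has period $j - i$, this machine prints $a$. Hence $\DC(a) \leq j$.

Conversely, suppose that a machine with fewer than $j$ states prints $a$ with probability one. A trajectory of positive probability visits some state at two times $i' < j' < j$. Started in this state, the machine prints both $a[i',L]$ and $a[j',L]$ with probability one. Thus the second is a prefix of the first, contradicting the minimality of $j$. \hfill $\Box$\\

In particular, the one-tick sequence $0^{L-1}1$ has deterministic complexity $L$.

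Now fix a machine and a sequence $a$ with $\DC(a) = D$. Let $f_s(t)$ be the probability that the machine, started in $s$, prints $a[t,L]$. By Lemma~\ref{suffixes}, none of the words $a[t,L]$ with $t < D$ is a prefix of another. Hence no output begins with two of them, and
\begin{equation}\label{disjoint}
\sum_{t=0}^{D-1} f_s(t) \leq 1 \quad \mbox{for every } s \in S.
\end{equation}
Let $G$ be the event that the machine prints $a$, and let $N_s$ be the number of times $t < D$ with $X_t = s$. We write $\E[Z; G]$ for the expectation of $Z$ times the indicator of $G$. Since $\sum_s N_s = D$,
\begin{equation}\label{sum}
D \, p(a) = \sum_{s \in S} \E[N_s; G].
\end{equation}

\begin{rem}\label{count} For every machine and every nonempty sequence, $p(a) \leq d/\DC(a)$.
\end{rem}

\noindent \textsc{Proof. } By the Markov property, $\P(X_t = s, G) \leq f_s(t)$. So $\E[N_s; G] \leq 1$ by~(\ref{disjoint}), and~(\ref{sum}) applies. \hfill $\Box$\\

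Our task is to replace the bound $1$ on $\E[N_s; G]$ by $1/e$, at the price of disregarding a bounded number of visits. We use three standard facts about words (Lyndon and Sch\"{u}tzenberger, 1962; see Lothaire, 1997, Section 1.3). A nonempty word is \emph{primitive} if it is not a power of a shorter word.
\begin{itemize}
\item[W1] Every nonempty word is a power of exactly one primitive word.
\item[W2] Two nonempty words $v$ and $w$ satisfy $vw = wv$ if and only if they are powers of the same primitive word.
\item[W3] If $z$ is primitive, then $z$ occurs in $zz$ only as a prefix and as a suffix.
\end{itemize}
We write $\lcp(v,w)$ for the length of the longest common prefix of two finite or infinite words.

\section{Excursions\label{excursions}}

Throughout this section the machine starts in a fixed state $s$. We are given a word $b$ of length $n$ and an integer $M$ with $1 \leq M \leq n$ satisfying the following condition.
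\begin{itemize}
\item[DS] Distinct suffixes: For $0 \leq t < t' < M$, the word $b[t',n]$ is not a prefix of $b[t,n]$.
\end{itemize}
In this section, $G$ is the event that the machine prints $b$, and $N$ is the number of visits to $s$ at times $0, \ldots, M-1$. We let $f(t)$ be the probability of printing $b[t,n]$ from $s$. As in~(\ref{disjoint}), condition DS implies $\sum_{t<M} f(t) \leq 1$.

An \emph{excursion} is the word printed from a visit to $s$ up to the next visit. It is a nonempty finite word if the machine returns, and an infinite word otherwise. By the strong Markov property, we can realize the output as the concatenation of independent and identically distributed excursions $w_1, w_2, \ldots$, where everything after the first infinite excursion is ignored. The visits to $s$ occur at the finite values among $T_0 = 0$ and $T_j = |w_1| + \cdots + |w_j|$.

The first lemma bounds an expected number of visits by a single probability.

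\begin{lem}\label{visits} Let $H$ be an event. For each $j \geq 1$, let $H_j$ be an event determined by $w_1, \ldots, w_j$. Suppose that $H$ occurs whenever, for some $j$, the event $H_j$ occurs and $w_1 \cdots w_j$ is a finite prefix of $b$. Then
\[ \sum_{j \geq 1} \P(G \cap H_j \cap \{T_j < M\}) \leq \P(H). \]
\end{lem}

\noindent \textsc{Proof. } The excursions after $w_j$ are independent of $w_1, \ldots, w_j$. So the left-hand side equals
\[ \sum_{t<M} f(t) \sum_{j \geq 1} \P\big(H_j \cap \{w_1 \cdots w_j = b[0,t]\}\big). \]
For fixed $t$, the events in the inner sum are disjoint, because excursions are nonempty. Each is contained in $H$. The claim follows from $\sum_{t<M} f(t) \leq 1$. \hfill $\Box$\\

For a primitive word $z$, let $q(z)$ be the probability that $w_1 \in \{z, z^2, z^3, \ldots\}$. By W1 we have $\sum_z q(z) \leq 1$. Hence the maximum
\[ q := \max_z q(z) \]
exists. We put $\varepsilon := 1 - q$ and treat large and small values of $\varepsilon$ separately.

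\subsection{Excursions That Often Fail to Commute}

\begin{lem}\label{large} If $\varepsilon \geq 1/7$, then $\E[(N-16)^+; G] \leq 1/e$.
\end{lem}

\noindent \textsc{Proof. } By W1 and W2, the probability that $w_1$ and $w_2$ are finite and commute is $\kappa := \sum_z q(z)^2$. Fix a finite word $y$. If $w_1$ and $w_2$ are finite and do not commute, then $w_1 w_2$ and $w_2 w_1$ are different words of the same length. At most one of them is a prefix of $y$. Since $(w_1, w_2)$ and $(w_2, w_1)$ have the same distribution,
\[ \P(w_1 w_2 \mbox{ is a prefix of } y) \leq \kappa + \frac{1-\kappa}{2} = \frac{1+\kappa}{2}. \]
If $q \leq 1/2$, then $\kappa \leq q \leq 1/2$ and the right-hand side is at most $3/4$. If $1/2 \leq q \leq 6/7$, then $\kappa \leq q^2 + (1-q)^2$ and the right-hand side is at most $1 - q(1-q) \leq 43/49$. In both cases it is at most $43/49$.

Let $H$ be the event that $w_1 \cdots w_{16}$ is a prefix of $b$. We apply the last bound to eight successive pairs of excursions, each time with $y$ the part of $b$ not yet printed. This gives
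\[ \P(H) \leq (43/49)^8 < 0.352 < 1/e. \]
Finally, $(N-16)^+$ is the number of $j \geq 16$ with $T_j < M$. Apply Lemma~\ref{visits} with $H_j$ the sure event for $j \geq 16$ and $H_j = \emptyset$ otherwise. \hfill $\Box$

\subsection{Excursions That Usually Commute}

Suppose now that $0 < \varepsilon < 1/7$. Fix a primitive word $z$ with $q(z) = q$, and let $u = zzz\cdots$. Call an excursion \emph{regular} if it belongs to $\{z, z^2, \ldots\}$. Let $K$ be the number of regular excursions before the first irregular one, so that $\P(K = k) = q^k \varepsilon$ for $k \geq 0$.

The next lemma says that a prescribed position can be hit for at most one value of $K$, once all other randomness is fixed.

\begin{lem}\label{hit} Let $R$ be a function of $(w_{K+1}, w_{K+2}, \ldots)$ with values in $\{0, 1, \ldots, \infty\}$. For every integer $m$ and every nonnegative function $\varphi$,
\[ \E[\varphi(K); T_K + R = m] \leq \sup_{k \geq 0} \varphi(k) \, q^k \varepsilon. \]
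\end{lem}

\noindent \textsc{Proof. } Given $K = k$, the excursions $w_1, \ldots, w_k$ are independent with the distribution of $w_1$ conditioned on being regular. They are independent of $R$, whose conditional distribution does not depend on $k$. Let $\ell_1, \ell_2, \ldots$ be independent lengths of regular excursions, independent of $R$, and put $\pi_k := \P(\ell_1 + \cdots + \ell_k + R = m)$. The left-hand side equals $\sum_k \varphi(k) q^k \varepsilon \, \pi_k$. Since $\ell_i \geq 1$, the events defining the $\pi_k$ are disjoint. Hence $\sum_k \pi_k \leq 1$. \hfill $\Box$\\

An irregular excursion need not be visible in the output, since it may be a prefix of $u$. It becomes visible as soon as a regular excursion follows.

\begin{lem}\label{visible} If $w$ is a finite irregular excursion, then $wz$ is not a prefix of $u$.
\end{lem}

\noindent \textsc{Proof. } Suppose that it is. Write $|w| = i|z| + r$ with $0 \leq r < |z|$. If $r = 0$, then $w = z^i$ with $i \geq 1$, so $w$ is regular. If $r > 0$, then $z$ occurs in $zz$ after the first $r$ letters, which contradicts W3. \hfill $\Box$

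\begin{lem}\label{small} If $\varepsilon < 1/7$, then $\E[(N-13)^+; G] \leq 1/e$.
\end{lem}

\noindent \textsc{Proof. } We begin with an observation. Suppose that $b$ is a prefix of $u$, and that $t$ is a multiple of $|z|$ with $0 < t < M$. Then $b[t,n]$ is a prefix of $u$, and hence of $b$, contrary to DS. So if $b$ is a prefix of $u$, no return by regular excursions alone occurs before time $M$. This settles the case $\varepsilon = 0$: the output is then $u$ almost surely, so $N = 1$ on $G$. Assume from now on that $\varepsilon > 0$.

Define
\[ N' := \#\{j : 12 \leq j \leq K, \ T_j < M\}, \qquad N'' := \#\{j \geq K+2 : T_j < M\}. \]
The only indices not covered by these two ranges are among $j = 0, \ldots, 11$ and $j = K+1$. Thus
\begin{equation}\label{split}
(N - 13)^+ \leq N' + N''.
\end{equation}
We bound the two terms in turn and then add the bounds.

First, consider $N'$. If $b$ is a prefix of $u$, then $N' = 0$ by the observation. Otherwise let $m := \lcp(b,u) < n$. On $G$, the longest common prefix of the output and $u$ has length exactly $m$. Since $w_1 \cdots w_K$ is a power of $z$ or empty, this means that $T_K + R = m$ for $R := \lcp(w_{K+1} w_{K+2} \cdots, u)$. As $N' \leq (K-11)^+$, Lemma~\ref{hit} gives
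\begin{equation}\label{first}
\E[N'; G] \leq \sup_{k \geq 0} \, (k-11)^+ q^k \varepsilon = q^{11} \sup_{i \geq 0} \, i \varepsilon (1-\varepsilon)^i \leq \frac{q^{11}}{e}.
\end{equation}
The last step uses $(1-\varepsilon)^i \leq e^{-i\varepsilon}$ and $x e^{-x} \leq 1/e$.

Second, consider $N''$. The event $H_j := \{j \geq K+2\}$ is determined by $w_1, \ldots, w_j$. Let $H$ be the event that $w_1 \cdots w_{K+2}$ is a finite prefix of $b$. By Lemma~\ref{visits}, $\E[N''; G] \leq \P(H)$. We split $H$ according to the type of $w_{K+2}$.

The probability that $w_{K+2}$ is irregular is $\varepsilon$. Suppose instead that $H$ occurs and $w_{K+2}$ is regular. Then $w_1 \cdots w_K w_{K+1} z$ is a prefix of $b$. By Lemma~\ref{visible}, it is not a prefix of $u$. Consequently $b$ is not a prefix of $u$, and $m := \lcp(b,u)$ satisfies
\[ m = T_K + \lcp(w_{K+1} z, u). \]
Apply Lemma~\ref{hit} with $\varphi = 1$ and $R := \lcp(w_{K+1} z, u)$, where $R := \infty$ if $w_{K+1}$ is infinite. It shows that this second part of $H$ also has probability at most $\varepsilon$. Hence
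\begin{equation}\label{second}
\E[N''; G] \leq 2\varepsilon.
\end{equation}

Third, by (\ref{split}), (\ref{first}), and~(\ref{second}), it remains to show that
\[ (1-\varepsilon)^{11} + 2e\varepsilon \leq 1 \quad \mbox{for } 0 \leq \varepsilon \leq 1/7. \]
The left-hand side is convex in $\varepsilon$ and equals $1$ at $\varepsilon = 0$. At $\varepsilon = 1/7$ it is less than $0.184 + 0.777 < 1$. \hfill $\Box$\\

Two examples show why the proof needs Lemma~\ref{visible} and the term $N''$.

For the first, let $d \geq 2$ and arrange the states $s_0, \ldots, s_{d-1}$ in a cycle that prints $z = 0^{d-1}1$ from $s_0$. At $s_0$, with probability $\varepsilon$, let the machine print $0$ and stay. The irregular excursion from $s_0$ is the single letter $0$, which is a prefix of $u$. It shows in the output only $d-1$ letters later. This machine prints $(0^{d-1}1)^{k-1} 0^d$ with probability $(1-\varepsilon)^{k-1}\varepsilon$. By Lemma~\ref{suffixes}, for $k \geq 2$ this sequence has deterministic complexity $(k-1)d + 1$.

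For the second, let $d = 1$ and $b = 0^k 1 0^{2k} 1$ with $k \geq 1$, so that $\DC(b) = 2k+1$. Take $M = 2k+1$, and let the machine print $1$ with a small probability $\varepsilon$. On $G$, about half of the visits counted by $N$ come after the first irregular excursion. Such visits can thus be numerous. Inequality~(\ref{second}) shows that they contribute little in expectation, since the machine must get past the first irregular excursion to make them.

\section{The Sharp Constant\label{results}}

We return to a machine with $d$ states and an arbitrary initial distribution.

\begin{theo}\label{main} For every machine with $d$ states and every sequence $a$ with $\DC(a) = D > 16d$,
\[ p(a) \leq \frac{d}{e\,(D - 16d)}. \]
\end{theo}

\noindent \textsc{Proof. } Let $G$ be the event that the machine prints $a$, and fix a state $s$. For $t < D$, let $\gamma_t$ be the probability that the first visit to $s$ occurs at time $t$ and that the first $t$ letters printed are $a[0,t]$. Then $\sum_{t<D} \gamma_t \leq 1$.

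Conditional on this event, the machine starts afresh in $s$. The event $G$ becomes the event of printing $b := a[t,L]$, and $N_s$ becomes the number of visits to $s$ in the first $M := D - t$ times. By Lemma~\ref{suffixes}, $1 \leq M \leq |b|$ and condition DS holds. Lemmas~\ref{large} and~\ref{small} therefore bound the conditional expectation of $(N_s - 16)^+$ on $G$ by $1/e$. If $s$ is not visited before time $D$, then $N_s = 0$. Summing over $t$, we obtain $\E[(N_s - 16)^+; G] \leq 1/e$, and so
\[ \E[N_s; G] \leq 16 \, p(a) + \frac{1}{e}. \]
Inserting this into~(\ref{sum}) yields $D \, p(a) \leq 16 d \, p(a) + d/e$. \hfill $\Box$

\subsection{Comparison with the One-Tick Sequence}

The matching lower bound is the cyclic machine of Budroni, Vitagliano, and Woods (2021). It is the enhanced multicyclic model with a single block of $d$ states. Let $D > d$ and $k := \lceil D/d \rceil$. Arrange the $d$ states in a cycle. One state prints $1$ with probability $1/k$, and all other transitions print $0$. Choose the initial state so that the special state is visited for the $k$-th time at time $D-1$. This is possible because $(k-1)d < D \leq kd$. The machine prints $0^{D-1}1$ with probability
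\begin{equation}\label{cycle}
\frac{1}{k}\Big(1 - \frac{1}{k}\Big)^{k-1} > \frac{1}{ek} > \frac{d}{e\,(D+d)}.
\end{equation}

Let $\Omega(d,D)$ be the supremum of $p(a)$ over all machines with $d$ states and all sequences with $\DC(a) = D$. Let $\Omega_{\mathrm{ot}}(d,D)$ be the largest probability with which an enhanced multicyclic model with $d$ states prints $0^{D-1}1$. The one-tick conjecture asserts that $\Omega(d,D) = \Omega_{\mathrm{ot}}(d,D)$ for $d < D$. Theorem~\ref{main} and~(\ref{cycle}) give the following.

\begin{cor}\label{asymptotic} For all $d \geq 1$ and $D > 16d$,
\[ \frac{d}{e\,(D+d)} < \Omega_{\mathrm{ot}}(d,D) \leq \Omega(d,D) \leq \frac{d}{e\,(D-16d)}. \]
In particular, as $D/d \to \infty$, both $\Omega(d,D)$ and $\Omega_{\mathrm{ot}}(d,D)$ equal $\frac{d}{eD}\big(1 + O(d/D)\big)$, uniformly in $d$.
\end{cor}

\begin{rem} The order $d/D$ of the relative error in this formula cannot be improved. For $D = kd$, the probability in~(\ref{cycle}) is at least $\frac{d}{eD}\big(1 + \frac{d}{2D}\big)$, because $(k-1)\ln(1-1/k) \geq -1 + 1/(2k)$.
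\end{rem}

\subsection{Probabilistic Complexity}

For $0 < \alpha \leq 1$, Vieira and Budroni (2022) define the \emph{probabilistic complexity} $\PC_\alpha(a)$ as the least number of states of a machine with $p(a) \geq \alpha$. The ratio $\PC_\alpha(a)/\DC(a)$ is the fraction of memory that is still needed when failure is tolerated.

\begin{cor}\label{pc} For $0 < \alpha \leq 1/e$,
\[ \frac{e\alpha}{1 + 16e\alpha} \leq \inf_a \frac{\PC_\alpha(a)}{\DC(a)} \leq \frac{1}{\lfloor 1/(e\alpha) \rfloor}, \]
where the infimum is over all nonempty sequences. Hence the infimum equals $e\alpha + O(\alpha^2)$ as $\alpha \to 0$.
\end{cor}

\noindent \textsc{Proof. } Let $d = \PC_\alpha(a)$ and $D = \DC(a)$. Then $(D - 16d)\alpha \leq d/e$. This is trivial if $D \leq 16d$ and follows from Theorem~\ref{main} otherwise. Rearranging gives the lower bound. For the upper bound let $k := \lfloor 1/(e\alpha) \rfloor$. The sequence $0^{k-1}1$ has deterministic complexity $k$. A machine with one state prints it with probability at least $1/(ek) \geq \alpha$. \hfill $\Box$\\

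By~(\ref{cycle}), the upper bound is also achieved by arbitrarily long sequences, namely the one-tick sequences whose length is a multiple of $k$.

\subsection{Sequences That Come Close to the Bound}

The one-tick sequence is not the only one to attain the probability in~(\ref{cycle}). The first example of Section~\ref{excursions} does so as well, with $\varepsilon = 1/k$. However, all sequences that are printed with probability of the order $d/D$ share its shape: a long eventually periodic stretch, one exceptional letter, and a simple remainder. This needs only Remark~\ref{count}.

\begin{cor}\label{shape} Suppose that a machine with $d$ states prints a sequence $a$ of deterministic complexity $D$ with probability at least $\theta d/D$, where $\theta > 0$. Let $m := \lfloor \sqrt{dD/\theta} \rfloor + 1$, and suppose that $m \leq D$. Then $a = x \sigma y$ for a letter $\sigma$ and words $x$ and $y$ with $\DC(x) < m$, $\DC(y) < m$, and $|x| \geq D - m$.
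\end{cor}

\noindent \textsc{Proof. } Let $x\sigma$ be the shortest prefix of $a$ with deterministic complexity at least $m$, and let $y$ be the rest of $a$. Suppose that $\DC(y) \geq m$. By Remark~\ref{count}, the machine prints $x\sigma$ with probability at most $d/m$, and from any state it prints $y$ with probability at most $d/m$. So $p(a) \leq d^2/m^2 < \theta d/D$, a contradiction. Finally, $D \leq |x| + 1 + \DC(y)$, since we may print $x\sigma$ with one state per letter and then start a machine for $y$. Thus $|x| \geq D - m$. \hfill $\Box$\\

For fixed $\theta$ and $D/d \to \infty$ we have $m = o(D)$. By Lemma~\ref{suffixes}, $x$ is periodic after a short initial segment, and the lengths of this segment and of the period add up to less than $m$.

\section{Discussion\label{discussion}}

A machine can be read as a strategy of a single player whose information sets are the $d$ states and whose actions are pairs of a letter and a next state. A pure strategy is a deterministic machine, a mixed strategy is a lottery over deterministic machines, and a behavior strategy is a machine in our sense. Under perfect recall, mixed and behavior strategies are equivalent (Kuhn, 1953). Our player is absent-minded in the sense of Piccione and Rubinstein (1997), since one play passes through the same information set repeatedly. If $d < \DC(a)$, every mixed strategy prints $a$ with probability zero. So the whole probability of success is due to the failure of Kuhn's Theorem. Corollary~\ref{asymptotic} identifies the largest advantage that behavior strategies can have in this problem when memory is scarce.

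Two questions remain open here. The first is the exact equality $\Omega(d,D) = \Omega_{\mathrm{ot}}(d,D)$. Our argument treats each state separately, and so it does not see that a cycle is traversed an integer number of times. This rounding affects the probability by a factor $1 + O(d/D)$, the same order as our error. The second is the bound $p(a) \leq 1/e$ for all $d < \DC(a)$, which Vieira and Budroni (2022) derive from their conjecture. For $\DC(a) > 2d$ it is elementary. If $p(a) > 1/e$, then each time $t < \DC(a)$ has a state $s$ with $f_s(t) > 1/e$, and by~(\ref{disjoint}) no state can serve three times. In the range $d < \DC(a) \leq 2d$ a typical state is visited only once or twice. A proof there has to use the interaction between different states, which the decomposition at a single state leaves aside.

\end{document}
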